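\documentclass[11pt]{amsart}
\usepackage[top=1.4in, bottom=1.4in, left=1.5in, right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\begin{document}

\title[Mutual stationarity with divergent cofinalities]{A short proof of the lower bound for mutual stationarity with divergent uncountable cofinalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adolf, Cox and Welch that a mutually stationary sequence on the $\aleph_n$'s with divergent uncountable cofinalities yields an inner model with many cardinals of high Mitchell order. The proof uses a single Skolem hull, and does not require the collapsed core model to stay fixed in comparison.
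\end{abstract}

\maketitle

\section{Introduction}

Foreman and Magidor \cite{FM} carried stationarity over to singular cardinals by asking one substructure to meet a whole sequence of stationary sets. We need their notion only at $\aleph_\omega$.

\begin{definition}
Let $S_n\subseteq\omega_n$ for $m<n<\omega$. The sequence $\langle S_n : n>m\rangle$ is \emph{mutually stationary} if every structure in a countable language whose universe includes $\aleph_\omega$ has an elementary substructure $Y$ with $\sup(Y\cap\omega_n)\in S_n$ for all $n>m$.
\end{definition}

Stationary sets of ordinals of countable cofinality always form such a sequence \cite{FM}. Sequences that mix uncountable cofinalities can be obtained from large cardinals. Write $o(\kappa)$ for the Mitchell order of $\kappa$, and put $S^n_l=\{\alpha<\omega_n:\cf(\alpha)=\omega_l\}$.

\begin{theorem}[Liu--Shelah \cite{LS}; see {\cite[Theorem 4]{ACW}}]
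Let $1\le a<b<\omega$. Let $f:\omega\to\{a,b\}$ take the value $a$ infinitely often, but never twice in a row. If infinitely many cardinals have Mitchell order greater than $\omega_a$, then $\langle S^n_{f(n)}:n>b\rangle$ is mutually stationary in some generic extension.
\end{theorem}

Adolf, Cox and Welch showed that large cardinals of nearly this size are necessary. Their main result is the following.

\begin{theorem}[{\cite[Theorem 6]{ACW}}]\label{main}
Let $1<m<\omega$, and let $\langle S_n:n>m\rangle$ be mutually stationary. Assume that
\begin{enumerate}
\item each $S_n$ is a stationary subset of $\omega_n$ whose members all have the same cofinality $\mu_n$;
\item the sequence of the $\mu_n$ is not eventually constant;
\item $\mu^*=\liminf_n\mu_n$ satisfies $\omega_1\le\mu^*<\aleph_\omega$.
\end{enumerate}
Then for some inner model $W$ and infinitely many $n$, the set
\[
\{\alpha<\omega_n: o^W(\alpha)\ge\mu^*\}
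\]
is stationary in $\omega_n$, in the sense of $V$.
\end{theorem}

We give a simpler proof of Theorem \ref{main}. As in \cite{ACW}, we compare the core model $K$ with its collapse $M$ in a hull, and read off cofinalities from a projectum on the $K$-side. That use of a projectum is credited there to Magidor \cite{Mag}. Also as in \cite{ACW}, Cox's covering theorem links regularity in $K$ to Mitchell order. It is the only result we need beyond the basic theory of mice. The proof differs from the original in three ways.

First, the original proof rests on \cite[Lemma 44]{Cox}, which says that for almost all suitably closed hulls $K$ truncates and $M$ does not move. We do not use that lemma. We let $M$ move, since this does not affect which ordinals are regular (Lemma \ref{move}). To find a mouse with small projectum, we make the critical point of the hull singular in $K$.

Second, the original proof follows the iteration through the collapsed $\aleph_n$'s, showing that the critical points are cofinal in infinitely many of them and then finding closed threads. We look only at one final mouse, and apply to it a version of \cite[Lemma 10]{ACW} with a weaker hypothesis (Lemma \ref{cof}).

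Third, we argue by contradiction from one hull, so there is no pressing down over a stationary family of hulls.

The closest later work is Adolf's paper \cite{Ad}, which strengthens the other three theorems of \cite{ACW}. The idea of letting $M$ move already appears there. Adolf controls the movement by passing to successor cardinals, and obtains a truncation from the iterability of an ultrapower by the uncollapsing map. In working below $o(\kappa)=\kappa^{++}$ and studying the ordinals singular in $K$, we follow Koepke and Welch \cite{KW}. Lemma \ref{gen} is a familiar ingredient of Mitchell's covering arguments \cite{Mit}.

\section{Preliminaries}

Cofinalities, clubs and stationary sets are computed in $V$ unless another model is named. An ordinal is \emph{singular} in a model if it is a limit ordinal and has a cofinal subset of smaller order type in that model.

\subsection{Inner model theory}

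The following standard construction lets us restrict attention to mice built from measures.

\begin{lemma}\label{large}
Suppose some inner model has a cardinal $\kappa$ with $o(\kappa)>\kappa$. Then there is an inner model $W$ such that, for every $n\ge1$, club many $\alpha<\omega_n$ satisfy $o^W(\alpha)=\alpha$.
\end{lemma}

\begin{proof}
In the given model, take a normal measure $U$ on $\kappa$ of Mitchell order $\kappa$. Let $(P_0,U_0)$ be the collapse of a countable elementary substructure of $(H_\chi,\in,U)$, where $\chi$ is large and regular. Iterate it through the ordinals, with models $P_i$ and critical points $\kappa_i$. The structures $(V_{\kappa_i})^{P_i}$ form an elementary chain of models of $\ZFC$, so their union $W$ is an inner model. Since $W$ and $P_{i+1}$ agree below rank $\kappa_{i+1}$, we have $o^W(\kappa_i)=\kappa_i$. Since $P_0$ is countable, $\{\kappa_i:i<\omega_n\}$ is club in $\omega_n$.
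\end{proof}

For the rest of this subsection, assume that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. Then $0^\P$ does not exist, and every extender of a mouse is generated by its normal measure, so we speak simply of measures. Let $K$ be the core model. All iterations of mice below are normal, hence linear with strictly increasing critical points.

We write $N|\eta$ for the passive level of $N$ of height $\eta$, and $\rho_d(N)$ for the $d$-th projectum, with $\rho_0(N)=\On\cap N$. The $d$-th reduct $R$ of a $d$-sound mouse $N$ is an amenable $J$-structure with the same universe as $N|\rho_d(N)$. If $N$ is $(d+1)$-sound, then
\[
R=\Hull_1^R(\rho_{d+1}(N)\cup\{q\})\quad\text{for some }q\in R,
\]
where $\Hull_1$ denotes the $\Sigma_1$ Skolem hull. Proper initial segments of mice are sound. We use the following basic facts; see \cite{Zeman}, and \cite{Steel} for the language of $e$-ultrapowers.

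\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] For infinite $\alpha$, the indices of the measures on the $K$-sequence with critical point $\alpha$ are bounded below $(\alpha^{++})^K$.
\item[(b)] $K$ is universal. That is, the coiteration of $K$ with a set mouse $M$ terminates, the $M$-side does not truncate, and its last model is an initial segment of the last model on the $K$-side.
\item[(c)] If an iteration has no truncations and all its critical points are at least $\gamma$, then all its models have the same subsets of $\gamma$.
\item[(d)] Suppose an iteration of $K$ truncates and has last model $N$. Then there are $e<\omega$ and an $(e+1)$-sound mouse $P$ such that a nontrivial tail of the iteration leads from $P$ to $N$ by $e$-ultrapowers, with no truncations and with all critical points at least $\rho_{e+1}(P)$. The mouse $N$ is $e$-sound, and $\rho_{e+1}(N)=\rho_{e+1}(P)$. On the $e$-th reducts this tail is an iteration by $\Sigma_0$-ultrapowers, with $\Sigma_1$-elementary maps.
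\end{enumerate}
\end{fact}

Call an iteration \emph{coarse} if it is either an iteration of reducts as in (d), or an iteration without truncations of a mouse satisfying $\ZFC^-$. In both cases each step is a $\Sigma_0$-ultrapower by a normal measure. So every element of the $i$-th model has the form $\pi_{0,i}(f)(a)$, where $f$ lies in the first model and $a$ is a finite sequence of critical points used before stage $i$.

\begin{lemma}\label{gen}
Let $\pi:R_0\to R$ be the map of a coarse iteration, and let $\alpha$ be singular in $R$. Then $\alpha=\pi(f)(a)$ for some $f\in R_0$ and $a\in\alpha^{<\omega}$.
\end{lemma}

\begin{proof}
By Fact \ref{basic}(c) the critical points remain regular in $R$, so $\alpha$ is not one of them. Let $i$ be the first stage whose critical point exceeds $\alpha$, or the last stage if there is none. All earlier critical points are below $\alpha$, so $\alpha=\pi_{0,i}(f)(a)$ with $a\in\alpha^{<\omega}$. The rest of the iteration fixes $\alpha$ and $a$.
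\end{proof}

\begin{lemma}\label{move}
Let $j:M\to Q$ be the map of a coarse iteration of a mouse $M\models\ZFC^-$. For limit ordinals $\alpha\in M$ put $\alpha^*=\sup j[\alpha]$. Then $\alpha$ is singular in $M$ if and only if $\alpha^*$ is singular in $Q$.
\end{lemma}

\begin{proof}
Suppose $c\in M$ is cofinal in $\alpha$ and has order type $\tau<\alpha$. Then $j(c)\cap\alpha^*$ is cofinal in $\alpha^*$ and has order type at most $j(\tau)<\alpha^*$.

Now suppose $\alpha$ is regular in $M$ but $\alpha^*$ is singular in $Q$. Then $\alpha^*<j(\alpha)$, and in particular $\alpha>\omega$. By Lemma \ref{gen}, $\alpha^*=j(f)(a)$ for some $f\in M$, $\xi<\alpha$ and $a\in j(\xi)^{<\omega}$. By regularity, $f[\xi^{<\omega}]\cap\alpha\subseteq\zeta$ for some $\zeta<\alpha$. Applying $j$ gives $\alpha^*<j(\zeta)$, which is absurd.
\end{proof}

\begin{lemma}\label{cof}
Let $R$ be a reduct of a mouse, let $q\in R$, and let $\beta\in R$ be regular in $R$ with $\cf(\beta)>\omega$. Suppose that $\alpha\in\Hull_1^R(\alpha\cup\{q\})$ for stationarily many $\alpha<\beta$. Then $\cf(\beta)=\cf(\On\cap R)$.
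\end{lemma}

\begin{proof}
Put $Z_\alpha=\Hull^R_1(\alpha\cup\{q\})\cap\beta$. These sets increase continuously with $\alpha$. If each $Z_\alpha$ with $\alpha<\beta$ were bounded in $\beta$, then club many $\alpha<\beta$ would satisfy $Z_\alpha\subseteq\alpha$, contrary to the hypothesis. So fix $\alpha<\beta$ with $Z_\alpha$ cofinal in $\beta$.

There is a partial function $h$ from $\omega\times\alpha^{<\omega}$ onto $Z_\alpha$ that is $\Sigma_1$ over $R$ in parameters. For $\xi\in\On\cap R$, let $h_\xi\subseteq h$ be obtained by restricting the existential quantifier in its definition to the $\xi$-th level of the $S$-hierarchy of $R$. By amenability $h_\xi\in R$, so $\sup\ran(h_\xi)<\beta$ by regularity. The $h_\xi$ increase and have union $h$. Thus $\xi\mapsto\sup\ran(h_\xi)$ is a nondecreasing cofinal map from $\On\cap R$ into $\beta$.
\end{proof}

Finally, we quote the covering theorem, which extends a theorem of Mitchell by removing its cardinal arithmetic assumptions.

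\begin{theorem}[Cox {\cite[Theorem 1]{Cox}}]\label{cover}
If $\alpha>\omega_2$ is regular in $K$ and $\omega<\cf(\alpha)<|\alpha|$, then $o^K(\alpha)\ge\cf(\alpha)$.
\end{theorem}

\subsection{Facts about mutual stationarity}

We need only the following observation of Baumgartner \cite{Baum}.

\begin{lemma}\label{fill}
Let $\chi>\aleph_\omega$ be regular, let $Y\prec H_\chi$, and let $1\le k<\omega$. There is $X$ with $Y\subseteq X\prec H_\chi$ such that $X\cap\omega_k$ is an ordinal and $\sup(X\cap\omega_n)=\sup(Y\cap\omega_n)$ for all $n\ge k$.
\end{lemma}

\begin{proof}
Let $X$ be the union of the ranges of the functions in $Y$ with domain $\omega_{k-1}$. Then $Y\cup\omega_{k-1}\subseteq X$, and $X\prec H_\chi$ by the Tarski--Vaught test. It follows that $X\cap\omega_k$ is transitive. For each such function $f$ and each $n\ge k$, the ordinal $\sup(\ran(f)\cap\omega_n)$ lies in $Y\cap\omega_n$.
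\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Write $\mu=\mu^*$. By Lemma \ref{large} we may assume that no inner model has a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$. Suppose that the conclusion fails for $W=K$. We will show that $\mu_n$ is eventually constant.

Fix $k>m$ with $\mu_k=\mu<\omega_{k-1}$, so large that for every $n\ge k$ we have $\mu_n\ge\mu$ and there is a club $C_n\subseteq\omega_n$ on which $o^K<\mu$. We may take $\min C_n>\omega_{n-1}$. By Theorem \ref{cover},
\begin{equation}\label{sing}
\text{every member of $C_n$ of cofinality $\mu$ is singular in $K$.}
\end{equation}

Let $\chi$ be a large regular cardinal. Mutual stationarity and Lemma \ref{fill} give an $X\prec H_\chi$, having $K|\aleph_{\omega+1}$ and each $C_n$ as elements, such that $\kappa=X\cap\omega_k$ is an ordinal and
\[
\delta_n:=\sup(X\cap\omega_n)\in S_n\qquad(n\ge k).
\]
Let $\sigma:H\to X$ be the inverse of the transitive collapse. Put
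\[
M=\sigma^{-1}(K|\aleph_{\omega+1}),\qquad \beta_n=\sigma^{-1}(\aleph_n)\quad(n\le\omega).
\]
Then $M$ is a mouse satisfying $\ZFC^-$. For $k\le n<\omega$, the ordinal $\beta_n$ is regular in $M$ and has cofinality $\mu_n$. Also $\delta_n$ is a limit point of $C_n$, since $C_n\in X$. As $\kappa=\beta_k=\delta_k$ has cofinality $\mu$, \eqref{sing} gives
\begin{equation}\label{crit}
\text{$\kappa=\crit(\sigma)$ is regular in $M$ and singular in $K$.}
\end{equation}

\begin{lemma}\label{stat}
For $k\le n<\omega$, stationarily many $\alpha<\beta_n$ are singular in $M$.
\end{lemma}

\begin{proof}
We first check that $\sigma$ is continuous at every $\alpha<\beta_\omega$ of cofinality $\omega$. The cofinality of $\alpha$ in $H$ is either $\omega$ or some $\beta_l$ with $1\le l<\omega$. The second case is impossible, because $\beta_l=\omega_l$ for $l<k$ and $\cf(\beta_l)=\mu_l>\omega$ for $l\ge k$. So $\alpha$ has cofinality $\omega$ in $H$, and $\sigma(\alpha)=\sup\sigma[\alpha]$.

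Let $D$ be club in $\beta_n$. Both $\sigma[D]$ and $C_n\cap\delta_n$ are cofinal in $\delta_n$, and $\cf(\delta_n)\ge\mu$. Hence they have a common limit point $\delta\le\delta_n$ of cofinality $\mu$. By \eqref{sing}, there is a club $c\subseteq\delta$ in $K$ of order type $\tau<\delta$. Since $\mu>\omega$, the sets $c$ and $\sigma[D]$ have a common limit point $\delta'\in(\tau,\delta)$ of cofinality $\omega$. The set $c\cap\delta'$ shows that $\delta'$ is singular in $K$. As $D$ is closed, $\delta'=\sup\sigma[\alpha]$ for some $\alpha\in D$ of cofinality $\omega$. Then $\sigma(\alpha)=\delta'$, so $\alpha$ is singular in $M$.
\end{proof}

Now coiterate $K$ with $M$. By Fact \ref{basic}(b), the $M$-side does not truncate, and we may stop at the first stage at which
\[
K'|\eta=Q|\eta,\qquad\text{where }\eta=\sup j[\beta_\omega].
\]
Here $K'$ is the current model on the $K$-side and $j:M\to Q$ is the current map on the $M$-side. Every measure used before this stage has index, and hence critical point, below $\eta$. Note that $\eta$ is a limit cardinal of $Q$.

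\begin{lemma}\label{project}
Some initial segment $N$ of $K'$ of height at least $\eta$, possibly $K'$ itself, satisfies $\rho_\omega(N)<\eta$.
\end{lemma}

\begin{proof}
If the $K$-side has truncated, then $N=K'$ works by Fact \ref{basic}(d). Suppose it has not. Let $\gamma=|\kappa|^K$. By \eqref{crit} there is a set $A\subseteq\gamma$ in $K\setminus M$: take a cofinal subset of $\kappa$ of smaller order type if $\gamma=\kappa$, and a code for a wellorder of type $\kappa$ if $\gamma<\kappa$.

We claim that all critical points on both sides are at least $\gamma$. Let $\alpha<\gamma$ be infinite. Then $(\alpha^{+})^K\le\gamma<\omega_k$, so $(\alpha^{++})^K\le\omega_k$. By Fact \ref{basic}(a), the indices of the measures of $K$ with critical point $\alpha$ are bounded below $\omega_k$. By elementarity there is such a bound in $X\cap\omega_k=\kappa$, and the same bound works for $M$. But $M|\kappa=K|\kappa$, so the first measure used on each side has index at least $\kappa$. Its critical point is therefore at least $\gamma$, and later critical points on that side are larger.

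By Fact \ref{basic}(c), $A\in K'\setminus Q$. In particular $A\notin K'|\eta$. So $A$ is a new subset of $\gamma$ definable over some level $N$ of $K'$ of height at least $\eta$, and $\rho_\omega(N)\le\gamma<\eta$.
\end{proof}

Let $N$ be the shortest initial segment as in Lemma \ref{project}. Fix $d$ with
\[
\rho:=\rho_{d+1}(N)<\eta\le\rho_d(N),
\]
and let $R$ be the $d$-th reduct of $N$. By minimality, every bounded subset of $\eta$ in $N$ lies in $N|\eta=Q|\eta$. By acceptability, so does every bounded subset of $\eta$ in $Q$. Hence
\begin{equation}\label{agree}
\text{$R$ and $Q$ have the same singular ordinals below $\eta$.}
\end{equation}

\begin{lemma}\label{hull}
There is $q\in R$ such that $\alpha\in\Hull_1^R(\alpha\cup\{q\})$ whenever $\alpha\ge\rho$ is singular in $R$.
\end{lemma}

\begin{proof}
This is immediate if $N$ is $(d+1)$-sound. Otherwise $N=K'$, and the $K$-side has truncated. Take $e$ and $P$ from Fact \ref{basic}(d). Since $\rho_{e+1}(N)<\eta\le\rho_d(N)$, we have $e\ge d$. Since $N$ is $e$-sound but not $(d+1)$-sound, $e=d$.

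So there is a coarse iteration map $\pi:R_0\to R$, where $R_0$ is the $d$-th reduct of $P$, and $\pi$ is the identity on $\rho=\rho_{d+1}(P)$. By the soundness of $P$ we have $R_0=\Hull_1^{R_0}(\rho\cup\{q_0\})$ for some $q_0$. Putting $q=\pi(q_0)$, we get $\ran(\pi)\subseteq\Hull_1^R(\rho\cup\{q\})$. Now apply Lemma \ref{gen}.
\end{proof}

To finish, consider the map $\alpha\mapsto\alpha^*=\sup j[\alpha]$ on the limit ordinals of $M$. It is strictly increasing and continuous. So, for $n\ge k$, it sends stationary subsets of $\beta_n$ to stationary subsets of $\beta_n^*$, and $\cf(\beta_n^*)=\mu_n$. The ordinals $\beta_n^*$ increase to $\eta$.

Let $n\ge k$ be large enough that $\beta_n^*>\rho$. By Lemma \ref{move} and \eqref{agree}, $\beta_n^*$ is regular in $R$. By the same two statements and Lemma \ref{stat}, stationarily many ordinals below $\beta_n^*$ are singular in $R$. Lemma \ref{hull} now shows that Lemma \ref{cof} applies, so
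\[
\mu_n=\cf(\beta_n^*)=\cf(\On\cap R).
\]
The right-hand side does not depend on $n$. This contradicts hypothesis (2) and proves Theorem \ref{main}. \qed

\section{Stronger Hypotheses}

When more than two cofinalities recur, the same proof gives a larger Mitchell order.

\begin{theorem}
Let $\langle S_n:n>m\rangle$ be mutually stationary, where all members of $S_n\subseteq\omega_n$ have the uncountable cofinality $\mu_n$. Suppose that $\mu_n=\mu$ for infinitely many $n$, and that $\mu_n>\mu$ for infinitely many $n$. Then the conclusion of Theorem \ref{main} holds with $\mu$ in place of $\mu^*$.
\end{theorem}

\begin{proof}
Repeat Section \ref{proof} with this $\mu$, omitting the requirement $\mu_n\ge\mu$ from the choice of $k$. Apart from ensuring $\mu_n>\omega$, that requirement was used only to find $\delta$ in Lemma \ref{stat}. So Lemma \ref{stat} still holds for each $n\ge k$ with $\mu_n\ge\mu$. We conclude that $\mu_n=\cf(\On\cap R)$ for all sufficiently large such $n$, a contradiction.
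\end{proof}

\section{Open Problems}

The Liu--Shelah construction uses measures that concentrate on cardinals of Mitchell order $\mu^*$. Theorem \ref{main} produces stationary sets of such cardinals, but the proof above does not produce such a measure.

\begin{question}
Does the hypothesis of Theorem \ref{main} imply that some inner model has a cardinal of Mitchell order $\mu^*+1$?
\end{question}

\end{document}
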